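\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title[Sums and products of Steklov eigenvalues]{Sums and products of Steklov eigenvalues of simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

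\begin{abstract}
Girouard, Laugesen and Siudeja bounded concave functionals of the first $n$ Steklov eigenvalues of a simply connected planar domain by means of the perimeter and a quasiconformal distortion factor, which can be arbitrarily large. We show that the factor can always be replaced by $3/2$, but not by $4/3$. For the product of the first $n$ eigenvalues and for partial sums of the zeta function it can be removed altogether. We characterize the functionals for which removal is possible, and find all maximizers of the product. The proofs rest on an inequality for products of consecutive eigenvalues, which also answers a question of Hersch, Payne and Schiffer.
\end{abstract}

\maketitle

\section{\bf Introduction and Results}
\label{sec:intro}

When all the mass of a membrane is carried by its rim, its vibrations are governed by the Steklov problem. Take a bounded, simply connected domain $\Omega\subset\R^2$ with Lipschitz boundary $\Sigma$, and a weight $q\in L^\infty(\Sigma)$ that is positive almost everywhere. The problem
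\[
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
\frac{\partial u}{\partial n}=\sigma q u & \text{on }\Sigma,
\end{cases}
\]
understood weakly, has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\dots\to\infty$; see the survey \cite{CGGS}. We normalize them with the weighted perimeter $L=\int_\Sigma q\,ds$. Two pairs $(\Omega,q)$ and $(\Omega',q')$ are \emph{conformally equivalent} if some conformal map of $\Omega$ onto $\Omega'$ carries $q\,ds$ to a constant multiple of $q'\,ds$. Equivalent pairs have the same normalized eigenvalues $\sigma_jL$.

Girouard, Laugesen and Siudeja \cite{GLS} compared the sum $(\sigma_1+\dots+\sigma_n)L$, and many related functionals, with the corresponding quantity for the disk. The price of their comparison is a geometric factor $g\geq1$, which is large for elongated or pinched domains. We ask:
\begin{center}
\emph{how much of the geometric factor is really needed?}
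\end{center}
The answer is that one never needs more than $3/2$, and that for an exactly identifiable class of functionals one needs no factor at all.

\subsection*{Spectra of the disk and of weighted ellipses}
The nonzero eigenvalues of the unit disk $\D$ with $q\equiv1$ are
\[
d_j=\left\lceil \frac j2\right\rceil,\qquad j\ge1 .
\]
The disk belongs to a family of examples studied by Petrides \cite[Theorem 1.1]{P25}. For $0\le\beta<1$, let $\Omega_\beta$ be the interior of the ellipse $z=e^{i\Theta}+\beta e^{-i\Theta}$, and define $q_\beta$ by $q_\beta\,ds=d\Theta$, so that $L=2\pi$. For each $k\geq 1$ a rescaled Chebyshev polynomial $P_k$ satisfies $P_k(w+\beta/w)=w^k+\beta^kw^{-k}$. Its boundary values on the ellipse are $(1+\beta^k)\cos k\Theta+i(1-\beta^k)\sin k\Theta$. The Cauchy--Riemann equations show that $\Real P_k$ and $\Imag P_k$ are eigenfunctions, and together with the constants their traces are complete. Hence the nonzero spectrum of $(\Omega_\beta,q_\beta)$ consists of
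\begin{equation}\label{eq:ellipse}
\frac{k}{\tau_k}\quad\text{and}\quad k\tau_k,\qquad\text{where }\ \tau_k=\frac{1+\beta^k}{1-\beta^k},\quad k\ge1 .
\end{equation}
If $\beta=e^{-2\xi}$ then these numbers equal $k\tanh k\xi$ and $k\coth k\xi$. Both sequences increase with $k$.

\subsection*{The quasiconformal factor, and the main result}
Call a quasiconformal map $f$ of $\D$ onto $\Omega$ \emph{admissible} if it extends to a homeomorphism of the closures that is absolutely continuous on the unit circle, and if the weight $p(\theta)=q(f(e^{i\theta}))|\partial_\theta f(e^{i\theta})|$ lies in $L^2[0,2\pi]$. With $\mu=\overline\partial f/\partial f$ evaluated at $re^{i\theta}$, put
\[
a_0=\frac{|e^{2i\theta}-\mu|^2}{1-|\mu|^2},\qquad a_1=\frac{|e^{2i\theta}+\mu|^2}{1-|\mu|^2},
\]
\[
g_0(r)=\frac1{2\pi}\int_0^{2\pi}a_0\,d\theta,\qquad
g_1(r)=\frac{2\pi}{L^2}\int_0^{2\pi}a_1p^2\,d\theta,\qquad
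g=\esssup_{0<r<1}\sqrt{g_0(r)g_1(r)} .
\]
Since $a_0a_1\ge1$, Cauchy--Schwarz gives $g\ge1$. When $\mu$ depends only on $\theta$, this $g$ is the factor of \cite{GLS}. Under that angular hypothesis, the main theorem of that paper \cite[Theorem 1.2]{GLS} asserts that
\begin{equation}\label{eq:GLS}
\sum_{j=1}^nC(\sigma_jL)\le\sum_{j=1}^nC(2\pi g\,d_j)
\end{equation}
for all $n$ and all concave increasing $C:\R_+\to\R$. (Here $\R_+=(0,\infty)$, and ``increasing'' is meant in the weak sense.)

We grade these functions by how concave they are. For $0<s\le1$, let $\cC_s$ consist of the increasing $C$ for which $C(x^{1/s})$ is concave in $x$. Let $\cC_0$ consist of the increasing $C$ for which $C(e^x)$ is concave in $x$. Then $\cC_0\subset\cC_s\subset\cC_1$, and $\cC_1$ is the whole class in \eqref{eq:GLS}. Write
\[
K_s=\frac{1+2s}{1+s},\qquad\text{so that}\quad K_0=1,\quad K_1=\frac32 .
\]

\begin{theorem}[Estimating eigenvalue sums]\label{th:main}
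Let $\Omega$ be a bounded, simply connected Lipschitz domain with positive weight $q\in L^\infty(\Sigma)$, and let $0\le s\le1$. Put
\[
G_s=\min\{g,K_s\},
\]
where $g$ is the factor of any admissible map, or $g=\infty$ if no map is chosen. Then for all $n\in\N$ and $C\in\cC_s$,
\[
\sum_{j=1}^nC(\sigma_jL)\le\sum_{j=1}^nC(2\pi G_s\,d_j).
\]
In particular, \eqref{eq:GLS} holds with $g$ replaced by $3/2$ for every concave increasing $C$, and with $g$ replaced by $1$ for every $C\in\cC_0$.
\end{theorem}

The theorem contains \eqref{eq:GLS} and puts no angular restriction on $\mu$. It is proved in Section~\ref{sec:sums}, along with the next corollary, whose bounds involve no geometry except $L$.

\begin{corollary}\label{co:special}
For all $n\in\N$, $0<s\le1$ and $r,t>0$,
\begin{gather*}
\Big(\sum_{j=1}^n\sigma_j^s\Big)^{1/s}L\le2\pi K_s\Big(\sum_{j=1}^nd_j^s\Big)^{1/s},\\
\sum_{j=1}^n(\sigma_jL)^{-r}\ge\sum_{j=1}^n(2\pi d_j)^{-r},\qquad
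\sum_{j=1}^ne^{-t\sigma_jL}\ge\sum_{j=1}^ne^{-3\pi td_j}.
\end{gather*}
For the plain sum one has the finer estimate
\begin{equation}\label{eq:finer}
\sum_{j=1}^n\sigma_jL\le2\pi\max_{m\in\{1,\dots,n\}}\Big\{\big(n+\tfrac12\big)m-\tfrac23m^2+\tfrac16\Big\}
\le\frac{3\pi}4\big(n+\tfrac12\big)^2+\frac\pi3 .
\end{equation}
\end{corollary}

\subsection*{Products of consecutive eigenvalues}
The constants $K_s$ all come from one multiplicative inequality, proved in Section~\ref{sec:products}.

\begin{theorem}[Estimating eigenvalue products]\label{th:products}
Let $\Omega$ and $q$ be as in Theorem~\ref{th:main}. For all integers $a\ge0$ and $n\ge1$,
\begin{equation}\label{eq:products}
\prod_{j=1}^n\sigma_{a+j}L\le\prod_{j=1}^n2\pi(a+d_j).
\end{equation}
In particular, the disk with constant weight maximizes $\sqrt[n]{\sigma_1\cdots\sigma_n}\,L$ for each $n$.

Equality statement for $a=0$: if $n$ is odd, then equality holds exactly when $(\Omega,q)$ is conformally equivalent to $(\D,1)$. If $n=2m$, then equality holds exactly when $(\Omega,q)$ is conformally equivalent to a weighted ellipse $(\Omega_\beta,q_\beta)$ with $\tau_m\tau_{m+1}\le(m+1)/m$.
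\end{theorem}

Hersch, Payne and Schiffer \cite{HPS} asked whether the following inequality holds. Shi and Yu \cite[Section 1]{SY2} record the question as unanswered.

\begin{corollary}\label{co:HPS}
For every $m\in\N$,
\[
\frac1{\sigma_1\sigma_2}+\frac1{\sigma_3\sigma_4}+\dots+\frac1{\sigma_{2m-1}\sigma_{2m}}\ge\frac{L^2}{4\pi^2}\Big(1+\frac1{2^2}+\dots+\frac1{m^2}\Big).
\]
\end{corollary}

\subsection*{Limits to further improvement}
Weighted ellipses show that little room remains in Theorem~\ref{th:main}.

\begin{theorem}[Optimality]\label{th:optimal}\

(i) Let $C:\R_+\to\R$ be continuous. The inequality $\sum_{j=1}^nC(t\sigma_jL)\le\sum_{j=1}^nC(2\pi td_j)$ holds for all $(\Omega,q)$, all $n$ and all $t>0$ if and only if $C\in\cC_0$.

(ii) For each sufficiently large $n$, some $(\Omega,q)$ satisfies $\sum_{j=1}^n\sigma_jL>\frac43\sum_{j=1}^n2\pi d_j$.

(iii) Every number $g\in[1,2/\sqrt3\,]$ is the factor of an admissible map onto a weighted domain for which $(\sigma_1+\sigma_2)L=4\pi g$.
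\end{theorem}

Thus $\cC_0$ is exactly the factor-free class, and the best absolute constant for $\cC_1$ lies in $(4/3,3/2]$. For $g\le2/\sqrt3$, no smaller function of $g$ will serve for all of $\cC_1$. The proof is in Section~\ref{sec:examples}.

\section{\bf Related work, and comparison with earlier bounds}
\label{sec:comparison}

\subsection*{Prior work}
Weinstock \cite{W} proved $\sigma_1L\le2\pi$. Hersch, Payne and Schiffer \cite{HPS} used conjugate harmonic functions to bound the product of any two eigenvalues. Their results include the cases $n=1,2$ of \eqref{eq:products}, which Girouard and Polterovich \cite{GP} showed to be sharp for every $a$. Karpukhin \cite{K} extended the two-eigenvalue bounds to surfaces of arbitrary genus, and Vinokurov \cite{V} proved that $\sigma_jL\le2\pi j$ is strict for $j\geq2$.

The closest predecessor of Theorem~\ref{th:products} is due to Shi and Yu \cite[Theorem 1.1]{SY1}, and extends the reciprocal sum inequality of \cite{HPS}. For smooth simply connected domains with $L=2\pi$ it says
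\begin{equation}\label{eq:SY}
\sum_{j=1}^{2m}F(1/\sigma_{a+j})\ge\sum_{j=1}^{2m}F\big(1/(a+d_j)\big)
\end{equation}
for convex increasing $F$. This covers the zeta sums in Corollary~\ref{co:special} for $r\geq1$ and $n$ even. It covers neither $0<r<1$ nor products. Conversely, \eqref{eq:products} implies \eqref{eq:SY} by majorization. In \cite[Corollary 1.2]{SY2} the reciprocal of $\sigma_1\cdots\sigma_{2m}$ is bounded below only after a power sum is added to it, and that bound is not sharp on the disk when $m\ge2$.

For smooth unweighted domains with $L=2\pi$ one has $\sigma_j-d_j=O(j^{-\infty})$, and the full spectrum has been studied through its zeta function. The determinant identity of Edward and Wu \cite{EW} amounts to $\prod_{j\ge1}(\sigma_j/d_j)=1$. So on every such domain the ratio of the two sides of \eqref{eq:products}, with $a=0$, tends to $1$ as $n\to\infty$. Jollivet and Sharafutdinov \cite{JS} proved by a deformation argument that $\sum_{j\ge1}(\sigma_j^{-r}-d_j^{-r})\ge0$ for all real $r$. Corollary~\ref{co:special} shows that for $r>0$ every partial sum is already nonnegative.

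Petrides \cite{P23,P25} studied combinations of $\sigma_1L$ and $\sigma_2L$, and observed that the weighted ellipses with $\tau_1^2\le3$ maximize their product. Theorem~\ref{th:products} shows there are no other maximizers. By the arithmetic--geometric mean inequality, the ellipse with $\tau_1^2=t\in[1,3]$ is then the only minimizer of $(\sigma_1^{-1}+t\sigma_2^{-1})/L$ up to conformal equivalence, as conjectured in \cite[Conjecture 0.1]{P25}.

In other directions, Provenzano and Stubbe \cite{PS} obtained bounds compatible with the Weyl law, with constants depending on the geometry of a $C^2$ boundary. Zhang, Tang and Li \cite{ZTL} treated the product of the first $N$ eigenvalues in $\R^N$ at fixed volume.

\subsection*{Comparison with the summed Hersch--Payne--Schiffer bound}
The benchmark used in \cite{GLS} is $\sum_{j=1}^n\sigma_jL\le\pi n(n+1)$, obtained by summing $\sigma_jL\le2\pi j$. It is the best bound for these sums in terms of $L$ alone that we know to have been stated. Asymptotically it corresponds to the factor $2$, and so it beats \eqref{eq:GLS} whenever $g>2$. Estimate \eqref{eq:finer} is smaller for every $n\ge2$; see Table~\ref{tab:compare}. (For $n=2$, estimate \eqref{eq:finer} can also be read off from the two-eigenvalue inequalities of \cite{HPS}.)

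\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
$n$ & 2 & 3 & 4 & 6 & 10 & 20 & $\infty$\\
\midrule
$\pi n(n+1)$ & 1.500 & 1.500 & 1.667 & 1.750 & 1.833 & 1.909 & 2\\
\eqref{eq:finer} & 1.250 & 1.167 & 1.278 & 1.333 & 1.383 & 1.433 & 3/2\\
\bottomrule
\end{tabular}
\vspace{6pt}
\caption{Upper bounds for $\sum_{j\le n}\sigma_jL$, divided by the value for the disk. For comparison, \cite{GLS} reports $g=3.9995$ for the unweighted $10:1$ ellipse and $g=2.2751$ for the most pinched of its hippopedes.}
\label{tab:compare}
\end{table}

\subsection*{How the method differs from earlier ones}
Trigonometric polynomials in weighted arclength and their harmonic conjugates come from \cite{HPS}. The shift by $a$ through orthogonality conditions also appears there and in \cite{SY1}. Those papers estimate one conjugate pair at a time, and so control only diagonal entries of a matrix. We keep the whole bilinear inequality and apply Horn's inequality for singular values \cite{H}. In finite dimensions this step is akin to the comparison of symplectic and ordinary eigenvalues by Bhatia and Jain \cite{BJ}. Sums are then recovered from products by using all the shifts $a$ together. The bound by $g$ is a small variation on the argument of \cite{GLS}.

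\section{\bf Open problems}
\label{sec:problems}

We have not determined the best absolute constant for the class $\cC_1$. A rough numerical evaluation of \eqref{eq:ellipse} indicates that thin weighted ellipses give about $1.35$ as $n\to\infty$. Are they asymptotically extremal?

The question in \cite{GLS} of maximizing $(\sigma_1+\sigma_2)L$ also remains open. Among weighted domains the maximum lies between $8\pi/\sqrt3$ and $5\pi$, by Theorem~\ref{th:optimal}(iii) and \eqref{eq:finer}. Finally, we do not know the best constant in \eqref{eq:products} when $a\ge1$ and $n\ge3$.

\section{\bf Conjugate functions and exterior powers --- Proof of Theorem~\ref{th:products}}
\label{sec:products}

Multiplying $q$ by a constant changes neither $\sigma_jL$ nor $g$. From now on we assume $L=2\pi$.

Let $\Theta:\Sigma\to\R/2\pi\Z$ be a counterclockwise parameter with $d\Theta=q\,ds$. It is a Lipschitz homeomorphism. Write $\langle\cdot,\cdot\rangle$ for the inner product of real $L^2(\Sigma,d\Theta)$, and $\cH$ for the subspace of functions with mean zero. For $h\in\cH$, let $u_h\in H^1(\Omega)$ be the solution of
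\begin{equation}\label{eq:neumann}
\int_\Omega\nabla u_h\cdot\nabla v\,dA=\langle h,v\rangle\qquad\text{for all }v\in H^1(\Omega)
\end{equation}
whose trace has mean zero, and let $Nh$ be that trace. The Neumann-to-Dirichlet operator $N$ is compact, self-adjoint and positive definite on $\cH$. Its eigenvalues are $1/\sigma_1\ge1/\sigma_2\ge\cdots$, and $\langle Nh,h\rangle=\int_\Omega|\nabla u_h|^2\,dA$.

Let $V_m\subset\cH$ be the span of $\cos k\Theta$ and $\sin k\Theta$ for $1\le k\le m$. Primes on such functions denote derivatives in $\Theta$. If $u,v\in H^1(\Omega)$ and the trace of $u$ is a trigonometric polynomial $\phi$, then
\begin{equation}\label{eq:green}
\int_\Omega(u_xv_y-u_yv_x)\,dA=-\langle\phi',v\rangle .
\end{equation}
Indeed, $\phi$ is Lipschitz on $\Sigma$. When $u$ is a Lipschitz extension of $\phi$ and $v$ is smooth, \eqref{eq:green} is Green's formula. Adding a member of $H^1_0(\Omega)$ to $u$ does not change the left side, and both sides are continuous in $v\in H^1(\Omega)$.

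For $\phi\in V_m$, denote by $\widehat\phi\in H^1(\Omega)$ the harmonic extension. Since $\Omega$ is simply connected, $\widehat\phi$ has a harmonic conjugate $\phi^*$. This conjugate lies in $H^1(\Omega)$, and we normalize its trace to have mean zero.

\begin{lemma}\label{le:conjugate}
If $\phi\in V_m$, then $\phi^*$ has trace $-N\phi'$, and
\[
\langle\phi,h\rangle^2\le\langle N\phi',\phi'\rangle\,\langle Nh,h\rangle\qquad\text{for all }h\in\cH .
\]
\end{lemma}

\begin{proof}
We have $\nabla\phi^*=(-\widehat\phi_y,\widehat\phi_x)$, and so \eqref{eq:green} gives $\int_\Omega\nabla\phi^*\cdot\nabla v\,dA=-\langle\phi',v\rangle$. Hence $u_{\phi'}=-\phi^*$, which is the first claim. It follows that
\[
\langle N\phi',\phi'\rangle=\int_\Omega|\nabla\phi^*|^2\,dA=\int_\Omega|\nabla\widehat\phi\,|^2\,dA .
\]
Now take $v=\widehat\phi$ in \eqref{eq:neumann} and apply Cauchy--Schwarz.
\end{proof}

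\begin{proof}[Proof of inequality \eqref{eq:products}]
Put $m=\lceil n/2\rceil$. Let $U$ consist of the members of $V_{a+m}$ that are orthogonal to the first $a$ eigenfunctions of $N$. This subspace has codimension at most $a$ in $V_{a+m}$, and so $\dim U\ge2m\geq n$. Write $P$ for the orthogonal projection onto $U$.

The compression $X=PN|_U$ is positive definite. By the min-max principle, its eigenvalues $x_1\ge x_2\ge\cdots$ satisfy
\begin{equation}\label{eq:x}
x_j\le1/\sigma_{a+j}.
\end{equation}

Let $B:V_{a+m}\to V_{a+m}$ be the inverse of differentiation. It is skew-symmetric, and the Hermitian operator $iB$ on the complexification has eigenvalues $\pm1/k$ for $1\le k\le a+m$. Put $Y=PB|_U$. By Cauchy interlacing \cite[Corollary III.1.5]{Bh}, the $k$th largest eigenvalue of $iY$ is at least $1/(a+k)$ for $k\le m$. Since $Y$ is real and skew-symmetric, the spectrum of $iY$ is symmetric about $0$. The singular values $y_1\ge y_2\ge\cdots$ of $Y$ therefore satisfy
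\begin{equation}\label{eq:y}
y_j\ge1/(a+d_j),\qquad j\le2m .
\end{equation}

For $h_1,h_2\in U$, Lemma~\ref{le:conjugate} with $\phi=Bh_1$ gives
\[
|\langle Yh_1,h_2\rangle|\le\|X^{1/2}h_1\|\,\|X^{1/2}h_2\| .
\]
Thus $Y=X^{1/2}MX^{1/2}$ with $\|M\|\le1$. Exterior powers are multiplicative, and the norm of an $n$th exterior power is the product of the $n$ largest singular values. Hence
\begin{equation}\label{eq:horn}
y_1\cdots y_n=\|{\wedge^n}Y\|\le\|{\wedge^n}X^{1/2}\|^2=x_1\cdots x_n .
\end{equation}
Combining \eqref{eq:x}, \eqref{eq:y} and \eqref{eq:horn} proves \eqref{eq:products}.
\end{proof}

\begin{proof}[Equality statement for $n=2m$]
Suppose equality holds with $a=0$. Then $U=V_m$, and $x_j=1/\sigma_j$ for all $j\le2m$. A top eigenvector of $X$ thus maximizes the Rayleigh quotient of $N$, and so it is an eigenvector of $N$. Passing to its orthogonal complement and repeating, we find that $V_m$ is spanned by eigenvectors of $N$. By Lemma~\ref{le:conjugate}, the trace of $\phi^*$ lies in $V_m$ whenever $\phi\in V_m$.

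Let $\mathcal A$ be the set of holomorphic functions in $H^1(\Omega)$ whose traces are Laurent polynomials $\sum c_kw^k$ in $w=e^{i\Theta}$. These functions are continuous on $\overline\Omega$, because Lipschitz domains are regular for the Dirichlet problem. Hence $\mathcal A$ is an algebra. Applying \eqref{eq:green} to the real and imaginary parts of $F\in\mathcal A$ gives the area formula
\begin{equation}\label{eq:area}
\int_\Omega|F'(z)|^2\,dA=\pi\sum_kk|c_k|^2 .
\end{equation}
In particular, $F$ is constant if $c_k=0$ for all $k>0$.

Let $\mathcal W\subset\mathcal A$ be the complex subspace defined by $c_0=0$ and $c_k=0$ for $|k|>m$. It contains $\widehat\phi+i\phi^*$ for each $\phi\in V_m$, and so has complex dimension at least $m$. The map $F\mapsto(c_1,\dots,c_m)$ from $\mathcal W$ to $\C^m$ is injective by \eqref{eq:area}, and hence is bijective. Choose $F\in\mathcal W$ with trace
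\[
w+b_1w^{-1}+\dots+b_mw^{-m}.
\]
The trace of $F^m\in\mathcal A$ contains no power above $w^m$. On subtracting the member of $\mathcal W$ that has the same coefficients of $w,\dots,w^m$, we are left with a constant. So the trace of $F^m$ contains no power below $w^{-m}$. But if $l$ is the largest index with $b_l\ne0$, then that trace contains $b_l^mw^{-lm}$. Therefore $b_l=0$ for $l\ge2$.

Write $b_1=\beta e^{2i\alpha}$ with $\beta\geq0$. Since $F$ is nonconstant, \eqref{eq:area} gives $\beta<1$. On $\Sigma$ we have
\[
e^{-i\alpha}F=e^{i(\Theta-\alpha)}+\beta e^{-i(\Theta-\alpha)} .
\]
Thus $e^{-i\alpha}F$ maps $\Sigma$ homeomorphically onto $\partial\Omega_\beta$ and carries $q\,ds$ to $q_\beta\,ds$. By the argument principle it maps $\Omega$ conformally onto $\Omega_\beta$.

It remains to decide which weighted ellipses give equality. The $2m$ numbers in \eqref{eq:ellipse} with $k\le m$ have product $(m!)^2=d_1\cdots d_{2m}$. So equality holds if and only if they are the $2m$ smallest, which means $m\tau_m\le(m+1)/\tau_{m+1}$.
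\end{proof}

\begin{proof}[Equality statement for $n=2m-1$]
Suppose equality holds with $a=0$. Comparing with \eqref{eq:products} for $n-1$ factors (an empty product if $m=1$) and for $n+1$ factors, we get $\sigma_{2m-1}\ge m\ge\sigma_{2m}$. Both eigenvalues therefore equal $m$, and equality holds for $2m$ factors. By the even case, $(\Omega,q)$ is equivalent to a weighted ellipse with $m\tau_m=\sigma_{2m}=m$. Hence $\beta=0$. The converse is clear.
\end{proof}

\section{\bf From products to sums --- Proof of Theorem~\ref{th:main}}
\label{sec:sums}

We prove three lemmas and then combine them by majorization. The first converts the product inequalities into bounds on power sums.

\begin{lemma}\label{le:powers}
Suppose $0\le\lambda_1\le\lambda_2\le\cdots$ and $\prod_{j=1}^n\lambda_{a+j}\le\prod_{j=1}^n(a+d_j)$ for all $a\ge0$ and $n\ge1$. Then for all $s>0$ and $n\geq1$,
\[
\sum_{j=1}^n\lambda_j^s\le\max_{m\in\{1,\dots,n\}}\Phi(m),\qquad\text{where}\quad
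\Phi(T)=T^s\Big(n-\sum_{1\le k\le T}\big(1-(k/T)^{2s}\big)\Big).
\]
\end{lemma}

\begin{proof}
Put $T=\lambda_n$. The hypothesis with one factor gives $T\le n$, and we may assume $T>0$. Let $l=\lfloor T\rfloor$ and $t_j=\log(T/\lambda_j)\in(-\infty,\infty]$. Note $t_j\ge0$ for $j\le n$, and $t_j\le0$ for $j\geq n$. We claim that for every $z>0$,
\begin{equation}\label{eq:layer}
\sum_{j=1}^n\min\{t_j,z\}\ge\sum_{k=1}^l\min\{2\log(T/k),z\}.
\end{equation}
Let $a$ be the number of indices $j$ with $t_j\ge z$. The left side equals $az+\sum_{j=a+1}^nt_j$, and so the claim is obvious if $a\ge l$. If $a<l$, then the signs of the $t_j$ and the hypothesis with $2(l-a)$ factors give
\[
\sum_{j=a+1}^nt_j\ge\sum_{j=a+1}^{a+2(l-a)}t_j\ge\sum_{k=a+1}^l2\log(T/k).
\]
Adding $az$ proves \eqref{eq:layer}.

Multiply \eqref{eq:layer} by $s^2e^{-sz}$ and integrate over $z>0$. Since $\int_0^\infty\min\{t,z\}s^2e^{-sz}\,dz=1-e^{-st}$ for $t\in[0,\infty]$, we obtain
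\[
\sum_{j=1}^n\big(1-(\lambda_j/T)^s\big)\ge\sum_{k=1}^l\big(1-(k/T)^{2s}\big).
\]
That is, $\sum_{j\le n}\lambda_j^s\le\Phi(T)$. The function $\Phi$ is continuous, and increasing on $(0,1]$. On $[m,m+1]$ with $1\le m<n$ it equals $(n-m)T^s+T^{-s}\sum_{k\le m}k^{2s}$, which is convex in $\log T$. So the maximum of $\Phi$ on $(0,n]$ occurs at an integer.
\end{proof}

The second lemma produces the constant $K_s$. Its two sides would agree if the sums were replaced by integrals.

\begin{lemma}\label{le:elementary}
If $0<s\le1$ and $m\in\N$, then with $K=K_s$,
\[
2\sum_{k\ge1}\big(1-(Kk/m)^s\big)_+\le\sum_{k=1}^m\big(1-(k/m)^{2s}\big).
\]
\end{lemma}

\begin{proof}
Both sides vanish when $m=1$, so let $m\ge2$. For $0\le t\le m$ put $x=(t/m)^s$ and
\[
h(t)=2(1-K^sx)_+-(1-x^2).
\]
We must show $\sum_{k=1}^mh(k)\le0$. The value of $K$ ensures that
\[
\int_0^mh\,dt=\frac mK\cdot\frac{2s}{1+s}-m\cdot\frac{2s}{1+2s}=0 .
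\]
We have $h=\max\{h_1,h_2\}$, where $h_1=1-2K^sx+x^2$ and $h_2=x^2-1$. On $[0,m/K]$ the function $h=h_1$ decreases, and on $[m/K,m]$ the function $h=h_2$ increases to $h(m)=0$. Hence $h\ge K^{-2s}-1$. Moreover $h_1$ is convex on $[0,m]$, because
\[
t^2h_1''(t)=2sx\big((1-s)K^s-(1-2s)x\big)\ge0 .
\]

Let $l=\lfloor m/K\rfloor\le m-1$. Convexity of $h_1$ and monotonicity of $h_2$ give
\[
\sum_{k=1}^lh(k)\le\int_{1/2}^{l+1/2}h\,dt,\qquad\sum_{k=l+1}^mh(k)\le\int_{l+1}^mh\,dt .
\]
The mean of $x$ over $0\le t\le1/2$ is $v=(2m)^{-s}/(1+s)$. By Jensen's inequality, the mean of $h\geq h_1$ over that interval is at least $1-2K^sv+v^2$. Therefore
\[
\sum_{k=1}^mh(k)\le-\int_0^{1/2}h\,dt-\int_{l+1/2}^{l+1}h\,dt\le-\frac12\big(K^{-2s}-2K^sv+v^2\big).
\]

Put $Q=1+s+s^2$ and $\kappa=Q/(1+s)$. Bernoulli's inequality gives $K^s\le\kappa$, and so it suffices to prove $\kappa^{-2}+v^2\ge2\kappa v$. Equivalently, we want
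\[
W+\frac1W\ge2\kappa^2,\qquad\text{where}\quad W=\frac1{\kappa v}=\frac{(1+s)^2(2m)^s}{Q}.
\]
The exponential series and the bound $Q\le3$ show
\[
(2m)^s\ge4^s\ge1+1.38s+0.95s^2\ge Q+0.3s\ge Q(1+s/10).
\]
Thus $W\ge(1+s)^2(1+s/10)$, and
\begin{align*}
W+\frac1W-2=(W-1)\Big(1-\frac1W\Big)
&\ge s\Big(2+s+\frac{(1+s)^2}{10}\Big)\frac{s(2+s)}{(1+s)^2}\\
&\ge\frac{s^2\big((2+s)^2+s^2\big)}{(1+s)^2}=2\kappa^2-2 .
\end{align*}
The last inequality uses $(2+s)(1+s)^2\ge3s\cdot4s$.
\end{proof}

The third lemma uses the trial functions of \cite[Section 4]{GLS}, except that the exponent of their radial stretch is allowed to vary with the radius. A remark in that section observes that a non-angular $\mu$ leads to constants depending on the eigenvalue index. The variable exponent bounds all such constants by $g$.

\begin{lemma}\label{le:qc}
For every admissible map and every $n$, one has $\sum_{j=1}^n\sigma_j\le g\sum_{j=1}^nd_j$.
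\end{lemma}

\begin{proof}
By \cite[Lemma 4.1]{GLS}, which as noted there needs no angular hypothesis, each bounded real $h\in H^1(\D)$ satisfies
\begin{equation}\label{eq:transform}
\int_\Omega|\nabla(h\circ f^{-1})|^2\,dA=\int_\D\Big(a_0h_r^2+a_1\frac{h_\theta^2}{r^2}+a_2h_r\frac{h_\theta}r\Big)\,dA ,
\end{equation}
where $a_2$ is a bounded real coefficient determined by $\mu$. Define
\[
t(r)=\sqrt{\frac{g_1(r)}{g_0(r)}},\qquad\rho(r)=\exp\Big(-\int_r^1t(y)\frac{dy}y\Big),\qquad\vartheta(\theta)=\Theta(f(e^{i\theta})).
\]
The function $t$ lies between two positive constants, and $\vartheta'=p\in L^2$. Hence for $k\geq1$ the function $h=\rho(r)^ke^{ik\vartheta(\theta)}$ belongs to $H^1(\D)$ and is continuous on $\overline\D$. Its transplant $v_k=h\circ f^{-1}$ has trace $e^{ik\Theta}$.

Apply \eqref{eq:transform} to the real and imaginary parts of $h$, and add. The mixed terms cancel since $\Real(h_r\overline{h_\theta})=0$, leaving
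\[
\int_\Omega|\nabla v_k|^2\,dA=2\pi k^2\int_0^1\rho^{2k}(g_0t^2+g_1)\frac{dr}r
=2\pi k\int_0^1\sqrt{g_0g_1}\,(\rho^{2k})'\,dr\le2\pi kg .
\]
So the Steklov Rayleigh quotients of $\Real v_k$ and $\Imag v_k$ add up to at most $2kg$. List these functions in order of increasing $k$, with the smaller quotient first in each pair. Their traces are mutually orthogonal and have mean zero. By the Rayleigh--Poincar\'e principle \cite[p.~98]{B}, the sum $\sigma_1+\dots+\sigma_n$ is at most the sum of the first $n$ quotients, and that is at most $g\sum_{j\le n}d_j$.
\end{proof}

We use majorization in the following form \cite[\S3.17]{HLP}. Suppose $(x_j)$ and $(y_j)$ are increasing sequences with $\sum_{j\le n}x_j\le\sum_{j\le n}y_j$ for every $n$. Then $\sum_{j\le n}F(x_j)\le\sum_{j\le n}F(y_j)$ for every $n$ and every concave increasing $F$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $G_s=g$, apply majorization to Lemma~\ref{le:qc}, recalling that $\cC_s\subset\cC_1$. If $s=0$, take logarithms in \eqref{eq:products} with $a=0$, and apply majorization with $F(x)=C(2\pi e^x)$.

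Now let $0<s\le1$ and $G_s=K_s=K$. Each positive integer occurs twice among the $d_j$, and so Lemma~\ref{le:elementary} gives
\[
\sum_{k=1}^m\big(1-(k/m)^{2s}\big)\ge\sum_{j\ge1}\big(1-(Kd_j/m)^s\big)_+\ge\sum_{j=1}^n\big(1-(Kd_j/m)^s\big).
\]
Hence
\begin{equation}\label{eq:Phi}
\Phi(m)\le\sum_{j=1}^n(Kd_j)^s\qquad\text{for every }m\in\N .
\end{equation}
By Theorem~\ref{th:products}, Lemma~\ref{le:powers} applies to $\lambda_j=\sigma_j$. Therefore $\sum_{j\le n}\sigma_j^s\le\sum_{j\le n}(Kd_j)^s$ for all $n$. Majorization with $F(x)=C(2\pi x^{1/s})$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{co:special} and~\ref{co:HPS}]
In Theorem~\ref{th:main}, use the functions $x^s\in\cC_s$, $-x^{-r}\in\cC_0$ and $-e^{-tx}\in\cC_1$. Estimate \eqref{eq:finer} is Lemma~\ref{le:powers} with $s=1$, for then $\Phi(m)=(n+\frac12)m-\frac23m^2+\frac16$.

For Corollary~\ref{co:HPS}, the increasing sequences $x_k=\log(\sigma_{2k-1}\sigma_{2k})$ and $y_k=2\log k$ satisfy the majorization hypothesis, by \eqref{eq:products}. Take $F(x)=-e^{-x}$.
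\end{proof}

\section{\bf Remarks on multiply connected domains}
\label{sec:holes}

Holes in the domain cost only a shift of index. The case $n=1$ of the product bound below is Karpukhin's inequality \cite{K} in genus zero.

\begin{proposition}
Let $\Omega$ be a bounded planar Lipschitz domain with $b$ boundary components and positive weight $q\in L^\infty(\Sigma)$. Then for $a\ge0$, $n\ge1$ and $0<s\le1$,
\[
\prod_{j=1}^n\sigma_{a+j}L\le\prod_{j=1}^n2\pi(a+b-1+d_j),\qquad
\sum_{j=1}^n(\sigma_jL)^s\le\sum_{j=1}^{n+b-1}(2\pi K_sd_j)^s .
\]
\end{proposition}

\begin{proof}
Let the components have weighted lengths $L_1,\dots,L_b$ with sum $2\pi$, and parametrize each by weighted arclength with $\Omega$ on the left. Arrange the frequencies $2\pi k/L_i$, for $k\geq1$ and $1\le i\le b$, as $\omega_1\le\omega_2\le\cdots$. Since $\sum_i\lfloor(k+b-1)L_i/2\pi\rfloor>k-1$, we have $\omega_k\le k+b-1$. Redefine $V_m$ as the span of the sines and cosines belonging to $\omega_1,\dots,\omega_m$, each extended by zero to the other components.

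For $\phi\in V_m$, let $\widehat\phi$ minimize the Dirichlet integral among functions whose trace differs from $\phi$ by a locally constant function. Then $\int_\Omega\nabla\widehat\phi\cdot\nabla\chi\,dA=0$ whenever $\chi\in H^1(\Omega)$ has locally constant trace. So $\widehat\phi$ is harmonic with zero flux around each hole, and it has a single-valued conjugate. The proof of Lemma~\ref{le:conjugate} now applies to $h\in V_m$, because such $h$ have mean zero on each component.

The eigenvalues of $iB$ become $\pm1/\omega_k$, and the proof of \eqref{eq:products} yields $\prod_j\sigma_{a+j}\le\prod_j\omega_{a+d_j}$. This gives the first inequality. It also shows that the sequence consisting of $b-1$ zeros followed by $\sigma_1,\sigma_2,\dots$ satisfies the hypothesis of Lemma~\ref{le:powers}. That lemma and \eqref{eq:Phi} give the second inequality.
\end{proof}

\section{\bf Examples --- Proof of Theorem~\ref{th:optimal}}
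\label{sec:examples}

All the examples are weighted ellipses $(\Omega_\beta,q_\beta)$. By \eqref{eq:ellipse}, one always has $\sigma_1=1/\tau_1$. Further, $\sigma_2=\tau_1$ exactly when $\tau_1\tau_2\le2$, that is, when $\beta\le2-\sqrt3$, or equivalently $\tau_1\le\sqrt3$.

\subsection{Nearly round ellipses}
Sufficiency in part (i) is the case $s=0$ of Theorem~\ref{th:main}. For necessity, take first $n=1$. We get $C(x/\tau)\le C(x)$ for all $x>0$ and $\tau\ge1$, and so $C$ is increasing. Next take $n=2$, which gives
\[
C(x/\tau)+C(x\tau)\le2C(x),\qquad x>0,\quad1\le\tau\le\sqrt3 .
\]
Thus the continuous function $C(e^y)$ is locally midpoint concave, and hence concave.

For part (iii), use the affine map $f(z)=z+\beta\overline z$ of $\D$ onto $\Omega_\beta$. It has $\mu\equiv\beta$ and $p\equiv1$, and so $g=g_0=g_1=(1+\beta^2)/(1-\beta^2)$. As $\beta$ runs over $[0,2-\sqrt3\,]$, this factor runs over $[1,2/\sqrt3\,]$, and
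\[
\sigma_1+\sigma_2=\frac{1-\beta}{1+\beta}+\frac{1+\beta}{1-\beta}=2g .
\]

\subsection{Thin ellipses}
For part (ii), take $\beta=e^{-2/T}$ with $T>0$. The eigenvalues $k\coth(k/T)$ all exceed $T$. Since $y\tanh y$ is increasing,
\[
\sum_{j\ge1}(T-\sigma_j)_+=T\sum_{k\ge1}\Big(1-\frac kT\tanh\frac kT\Big)_+\le IT^2,
\qquad I=\int_0^\infty(1-y\tanh y)_+\,dy .
\]
Hence $\sum_{j\le n}\sigma_j\ge nT-IT^2$. Choosing $T=n/(2I)$ and using $\sum_{j\le n}d_j\le(n+1)^2/4$, we find
\[
\frac{\sum_{j\le n}\sigma_j}{\sum_{j\le n}d_j}\ge\frac1I\Big(\frac n{n+1}\Big)^{2}.
\]
It remains to check that $I<3/4$. The Taylor coefficients of $(3+y^2)\sinh y-3y\cosh y$ are nonnegative, and so $\tanh y\ge3y/(3+y^2)$ for $y\geq0$. Therefore
\[
I\le\int_0^{\sqrt{3/2}}\frac{3-2y^2}{3+y^2}\,dy=3\sqrt3\arctan\frac1{\sqrt2}-\sqrt6=0.7486\ldots<\frac34 .
\]
This completes the proof of Theorem~\ref{th:optimal}. \qed

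\end{document}
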